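\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Jac}{Jac}
\renewcommand{\P}{\mathbf{P}}
\renewcommand{\leq}{\leqslant}

\title{On the Jacobian of a bielliptic plane quartic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ritzenthaler and Romagny attached to a generic bielliptic plane quartic $C \to D$ an explicit genus~$2$ curve $X$ with $\Jac(C) \sim \Jac(D) \times \Jac(X)$. We give a short and elementary proof of their theorem, over any field of characteristic different from $2$. The points of $C$ and of $X$ turn out to be the vertices and the sides of a moving quadrilateral, and the isogeny sends a vertex to the two sides through it.
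\end{abstract}

\tableofcontents

\section{Introduction}

Let $\pi : C \to D$ be a double cover of smooth, projective, geometrically connected curves over a field $k$ of characteristic different from $2$. Up to isogeny, $\Jac(C)$ is the product of $\Jac(D)$ and the Prym variety of $\pi$. When the second factor is a surface, can one replace it by the Jacobian of a genus $2$ curve whose equation is read off from that of $C$?

For \'etale covers of plane quartics, the answer was given by Bruin \cite{bruin}. For a genus $3$ cover of a genus $1$ curve, the Prym surface comes with a polarization of type $(1,2)$. Over the complex numbers, such surfaces were studied by Barth \cite{barth}, and genus $2$ curves related to them go back to K\"otter's work on integrable systems (see \cite{EF}). A formula over $k$ was found by Ritzenthaler and Romagny \cite[Th.~1.1]{RR}. The purpose of this note is to give a simple proof of it.

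\begin{theorem}[Ritzenthaler--Romagny] \label{th:main}
Let $k$ be a field of characteristic different from $2$, and let
$$f=f_2x^2+f_1xz+f_0z^2, \quad g=g_2x^2+g_1xz+g_0z^2, \quad h=h_2x^2+h_1xz+h_0z^2$$
be forms over $k$ such that the plane quartic
$$C : y^4-h\,y^2+fg=0$$
is smooth. Denote by $\pi : C \to D$ the quotient by $\iota : (x:y:z) \mapsto (x:-y:z)$, so that $D$ is the genus $1$ curve $y^2-h\,y+fg=0$ in $\P(1,2,1)$. Suppose that the matrix $A$ below is invertible, and write
$$A=\begin{bmatrix} f_2&f_1&f_0\\ h_2&h_1&h_0\\ g_2&g_1&g_0\end{bmatrix}, \qquad
A^{-1}=\begin{bmatrix} a_1&b_1&c_1\\ a_2&b_2&c_2\\ a_3&b_3&c_3\end{bmatrix},$$
$$a=a_1+2a_2s+a_3s^2, \quad b=b_1+2b_2s+b_3s^2, \quad c=c_1+2c_2s+c_3s^2.$$
Then the curve $X$ in $\P(1,3,1)$ with affine equation $w^2=b\,(b^2-ac)$ is smooth of genus $2$, and $\Jac(C)$ is isogenous over $k$ to $\Jac(D)\times\Jac(X)$.
\end{theorem}

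\begin{remark}
The proof produces an explicit isogeny, together with a homomorphism in the other direction such that the composite is multiplication by $2$. The degree of the isogeny is $8$ (Remark~\ref{rem:degree}).
\end{remark}

The proof in \cite{RR} replaces $\pi$ by a cover of nodal curves, applies Beauville's theory of generalized Prym varieties \cite{beauville}, deforms to the situation treated by Bruin, and specializes back by means of N\'eron models. The smoothness of $X$ is checked there by a computer calculation of a discriminant. A more direct argument was later given by Hanselman, Schiavone and Sijsling \cite{HSS}. They give formulas for the image in $\Jac(X)$ of a generic point of $C$, and verify that the induced map on Jacobians is surjective and complementary to the elliptic factor. We have not compared their map with ours, and we claim no novelty for the isogeny itself.

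Our strategy is to compare the fibres of two functions of degree $4$, namely $y^2/f$ on $C$ and $-b/c$ on $X$. Each general point of $X$ defines a line in the plane of $C$. A one-line computation shows that, above a general value, the four points of $C$ are the vertices of a quadrilateral whose sides are the lines given by the four points of $X$. Passing from a vertex to the sides through it, and then to the ends of these sides, we find that multiplication by $2$ on $\Jac(C)$ factors through $\Jac(D)\times\Jac(X)$. A comparison of dimensions then gives both the isogeny and the smoothness of $X$. No deformation, differential form or machine computation is involved.

The exchange of vertices and sides is a classical idea: it is the \emph{bigonal construction} of Pantazis \cite{pantazis} (see also \cite[\S 2]{donagi} and \cite[\S 3]{DL}), and the count in Section~\ref{sec:corr} is the usual one in that setting. Enolski and Fedorov \cite[\S 3]{EF} observed, for the spectral curve of the Kovalevskaya top, that this construction can give a singular curve of geometric genus $2$. Our contribution is to see that for the function $y^2/f$ it gives exactly the curve $X$, and that this suffices to prove the whole theorem. We use none of the results of these papers.

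\section{From the two curves to a quadrilateral} \label{sec:quad}

We keep the notation of Theorem~\ref{th:main}. Until the last paragraph of the proof we work over an algebraic closure $\bar k$, and \emph{general} means outside a finite set. We regard $a,b,c$ as binary quadratic forms and $b\,(b^2-ac)$ as a binary sextic, so that $s=\infty$ is allowed as a root.

A multiple root $(x:z)$ of $fg$ would give a singular point $(x:0:z)$ of $C$. Hence $f$ and $g$ are squarefree and coprime. In particular $\iota$ has four fixed points on $C$, and $D$ has genus $1$ by the Riemann--Hurwitz formula. Next, the definitions read
$$\begin{bmatrix} a&b&c\end{bmatrix}=\begin{bmatrix} 1&2s&s^2\end{bmatrix}A^{-1},
\qquad
\begin{bmatrix} f\\ h\\ g\end{bmatrix}=A\begin{bmatrix} x^2\\ xz\\ z^2\end{bmatrix}.$$
Multiplying them gives the identity on which the proof rests:
\begin{equation} \label{eq:square}
a(s)\,f+b(s)\,h+c(s)\,g=(x+sz)^2 .
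\end{equation}

\begin{lemma} \label{lem:roots}
The form $b$ has two distinct roots, and neither is a root of $ac$.
\end{lemma}

\begin{proof}
If $b_2^2=b_1b_3$, we can write $(b_1,b_2,b_3)=(x_0^2,x_0z_0,z_0^2)$. As this is the second column of $A^{-1}$, the forms $f,h,g$ take the values $0,1,0$ at $(x_0,z_0)$, so $f$ and $g$ have a common root, a contradiction. At a common root of $b$ and $c$, identity \eqref{eq:square} would make $f$ a square, and at a common root of $b$ and $a$ it would make $g$ a square (for $s=\infty$, take the coefficient of $s^2$).
\end{proof}

The sextic $b\,(b^2-ac)$ thus has a simple root, so the curve $w^2=b\,(b^2-ac)$ is integral. For the time being, we let $X$ denote its normalization. Its genus satisfies $g_X\leq 2$, with equality if and only if the sextic has six distinct roots. To a point $Q=(s,w)$ of $X$ with $s\neq\infty$ and $w\neq0$ we attach the line
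$$L_Q : \quad x+sz=\frac{w}{b(s)}\,y .$$
This line determines $Q$, and it does not pass through $(0:1:0)$. We now fix a general $\lambda\in\bar k$ and look at the fibres above $\lambda$ of the two maps
$$t_C=\frac{y^2}{f} : C\to\P^1, \qquad t_X=-\frac{b}{c} : X\to\P^1 .$$

We begin with $C$. The function $t_C$ is not constant, since $C$ is not contained in a conic. On $C$ we have $t_C^2f-t_Ch+g=0$ and $y^2=t_Cf$. Setting $z=1$, we see that $\bar k(C)$ is obtained from $\bar k(t_C)$ by two extensions of degree at most $2$, so $\deg t_C\leq4$. The form $\lambda^2f-\lambda h+g$ is squarefree and prime to $f$, because these conditions are open in $\lambda$ and hold at $\lambda=0$. Therefore the equations
\begin{equation} \label{eq:vertices}
\lambda^2f-\lambda h+g=0, \qquad y^2=\lambda f
\end{equation}
define four distinct points $P,P',\iota P,\iota P'$ of the plane, at which $f\neq0$. They lie on $C$ and satisfy $t_C=\lambda$, so they make up the whole fibre, each with multiplicity one. No three of them are collinear, as they lie on the smooth conic $y^2=\lambda f$. We view them, in the above cyclic order, as the vertices of a quadrilateral. Its two diagonals, which join $P$ to $\iota P$ and $P'$ to $\iota P'$, pass through $(0:1:0)$.

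We turn to $X$. By Lemma~\ref{lem:roots}, $t_X$ is the composite of two maps of degree $2$, so it is separable of degree $4$. Its fibre above $\lambda$ consists of four distinct points, all with $s\neq\infty$ and $w\neq0$. Let $Q=(s,w)$ be one of them, so that $b=-\lambda c$ at $s$. At each of the four vertices, \eqref{eq:square} and \eqref{eq:vertices} give
$$(x+sz)^2=af+c\,(g-\lambda h)=(a-\lambda^2c)\,\frac{y^2}{\lambda}=\frac{b^2-ac}{b}\,y^2=\Big(\frac{w}{b}\,y\Big)^2 .$$
Every vertex thus lies on $L_{(s,w)}$ or on $L_{(s,-w)}$. Neither line contains three vertices, so each contains exactly two. Since $L_Q$ avoids $(0:1:0)$, it is not a diagonal, and hence it is a side. Distinct points $Q$ give distinct lines, so each of the four sides occurs exactly once. We have proved the following.

\begin{proposition} \label{prop:quad}
For general $\lambda$, the fibres of $t_C$ and $t_X$ above $\lambda$ are reduced of degree $4$. The first has the form $P+P'+\iota P+\iota P'$, with no three points collinear. As $Q$ runs through the second, $L_Q$ runs through the four sides of the quadrilateral with consecutive vertices $P,P',\iota P,\iota P'$.
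\end{proposition}

\section{The quadrilateral as a correspondence} \label{sec:corr}

We recall a standard fact about Jacobians (see for instance \cite[\S 6]{milne}). Let $Y$ and $Z$ be smooth, projective, geometrically connected curves over a field, and let $\Gamma$ be an effective divisor on $Y\times Z$ which is finite over both factors. Then the map on divisors sending a geometric point $P$ to $\Gamma|_{\{P\}\times Z}$ induces a homomorphism $\Jac(Y)\to\Jac(Z)$ defined over that field.

Let $\Gamma\subset C\times X$ be the union of those components of the fibre product $C\times_{\P^1}X$, taken along $t_C$ and $t_X$, on which the incidence relation
\begin{equation} \label{eq:incidence}
b(s)\,(x+sz)=wy
\end{equation}
holds identically. Above a general $\lambda$, the fibre product is \'etale over $C$ and over $X$, and the points of $\Gamma$ are exactly the pairs $(P,Q)$ with $P\in L_Q$. Thus $\Gamma$ induces homomorphisms
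$$\Phi:\Jac(C)\to\Jac(X), \qquad \Psi:\Jac(X)\to\Jac(C).$$
On general points, $\Phi$ sends a vertex to the sum of the two sides through it, and $\Psi$ sends a side to the sum of its two ends.

\begin{lemma} \label{lem:two}
We have $\pi^*\pi_*+\Psi\Phi=2$ on $\Jac(C)$.
\end{lemma}

\begin{proof}
Let $P$ be a general point of $C$ and let $\lambda=t_C(P)$. By Proposition~\ref{prop:quad}, the two sides through $P$ join it to $P'$ and to $\iota P'$. Hence, as divisors,
$$\pi^*\pi_*(P)+\Psi\Phi(P)=(P+\iota P)+(P+P')+(P+\iota P')=2P+t_C^*(\lambda).$$
The fibres of $t_C$ are linearly equivalent to one another, so the last term contributes nothing to the class of a divisor of degree $0$. As every divisor class has a representative supported on general points, the lemma follows.
\end{proof}

By Lemma~\ref{lem:two}, the kernel of
$$\alpha=(\pi_*,\Phi):\Jac(C)\to\Jac(D)\times\Jac(X)$$
is killed by $2$, and so it is finite. Comparing dimensions gives $3\leq 1+g_X$. Since $g_X\leq2$, we get $g_X=2$, and $\alpha$ is an isogeny. Moreover the sextic $b\,(b^2-ac)$ has six distinct roots. The curve of Theorem~\ref{th:main} is therefore smooth, and there was no need to normalize it.

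It remains to return to $k$. The smooth curves $C$, $D$, $X$ and the maps $\pi$, $t_C$, $t_X$ are defined over $k$. The generic fibre of $C\times_{\P^1}X\to\P^1$ is \'etale, and $\Gamma$ is the closure of the subscheme cut out in it by \eqref{eq:incidence}, an equation with coefficients in $k$. Hence $\Gamma$ is defined over $k$, and so are $\Phi$ and $\alpha$. Theorem~\ref{th:main} is proved. \qed

\begin{remark} \label{rem:degree}
The correspondences inducing $\pi^*$ and $\Psi$ are the transposes of those inducing $\pi_*$ and $\Phi$. So the homomorphism $\beta:(d,e)\mapsto\pi^*d+\Psi e$ is dual to $\alpha$ for the canonical principal polarizations, and has the same degree. Lemma~\ref{lem:two} says that $\beta\alpha=2$. Thus $(\deg\alpha)^2=2^6$, and $\deg\alpha=8$.
\end{remark}

\end{document}
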